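\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Qpm}{{\bf Q}_{\pm}}
\newcommand{\Fpm}{{\bf F}_{\pm}}

\begin{document}

\title[Continuity of center-outward functions]{An Elementary Proof of the Continuity of\\ Center-Outward Distribution and Quantile Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figalli proved that the {\it center-outward quantile function} of a density which is locally bounded away from zero and infinity is a homeomorphism outside the origin, and up to the origin in dimension two. We give a short proof of this theorem. The homeomorphism property is obtained from basic convex analysis and conservation of mass, with no use of the Monge-Amp\`ere equation, John's lemma, or Alexandrov's estimates. The planar statement follows from a bound valid in every dimension $d$: the set of medians has dimension less than $d/2$.
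\end{abstract}

\maketitle

\section{Introduction}

On the real line, distribution and quantile functions are defined through the order of $\R$, which has no counterpart in $\R^d$. They can also be described as monotone transport maps, and this description, used in \cite{CGHH17,Hal17}, makes sense in every dimension. The reference measure is the {\it spherical uniform measure} $\mathrm U_d$ on the open unit ball $B_1$, that is, the law of $r\theta$ when $r\in(0,1)$ and $\theta\in\mathbb S^{d-1}$ are independent and uniformly distributed:
\begin{equation}\label{eq:Ud}
\mathrm U_d=\mathrm u_d(x)\,dx,\qquad \mathrm u_d(x)=\frac{c_d}{|x|^{d-1}}\mathbf 1_{B_1}(x),\qquad c_d=\frac1{\mathcal H^{d-1}(\mathbb S^{d-1})}.
\end{equation}
Let $\mathrm P$ be an absolutely continuous probability measure on $\R^d$. By McCann's theorem \cite{McCann} there is a convex function $\varphi:B_1\to\R$, with a.e.\ unique gradient, such that $(\nabla\varphi)_\#\mathrm U_d=\mathrm P$. The {\it optimal transport map} $\Qpm:=\nabla\varphi$ is the {\it center-outward quantile function} of $\mathrm P$, and its inverse $\Fpm$ is the {\it center-outward distribution function}.

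To speak of quantile contours $\Qpm(\partial B_r)$, one needs $\Qpm$ to be continuous and injective away from the origin. Since $\mathrm u_d$ is unbounded for $d\geq2$, this is not covered by Caffarelli's regularity theorem for optimal maps \cite{Caf92}. It was proved by Figalli \cite{Fig18}, who showed that the Legendre transform of $\varphi$ is an Alexandrov solution of a Monge-Amp\`ere equation and then combined Caffarelli's localization theorem \cite{Caf90a}, a study of unbounded contact sets, and the interior $C^{1,\alpha}$ theory. Continuity at the origin for $d=2$ required a further argument, made of a logarithmic growth estimate and a dyadic summation. The homeomorphism property was later extended to measures with convex support \cite{BGH} and to nonconvex supports \cite{BG}; see also \cite{CEF,FJ} for transport between unbounded domains. All these proofs rest on Alexandrov-type estimates for affinely normalized sections, either directly or through the localization theorem.

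The purpose of this note is to prove Figalli's theorem without these tools. Here is the statement, to which we have added a bound on the dimension of $K$.\footnote{We write $|E|$ for the Lebesgue measure of $E$. The class $C^{k,\alpha}_{\rm loc}$ consists of the $C^k$ functions whose derivatives of order $k$ are $\alpha$-H\"older on compact sets.}

\begin{Theor}\label{main}
Let $\mathrm P=\mathrm p(y)\,dy$ be a probability measure on $\R^d$ such that, for every $R<\infty$, one has $0<\lambda_R\leq\mathrm p\leq\Lambda_R$ in $B_R$. Let $\Qpm=\nabla\varphi$ be the optimal transport map from $\mathrm U_d$ to $\mathrm P$. Then $\Qpm$ is a homeomorphism from $B_1\setminus\{0\}$ onto $\R^d\setminus K$, where $K:=\partial\varphi(0)$ is a compact convex set with $\dim K<d/2$; in particular $|K|=0$. Moreover:
\begin{itemize}
\item[(a)] If $\mathrm p\in C^{k,\alpha}_{\rm loc}(\R^d)$, with $k\geq0$ and $\alpha\in(0,1)$, then $\Qpm:B_1\setminus\{0\}\to\R^d\setminus K$ is a $C^{k+1,\alpha}_{\rm loc}$ diffeomorphism, and
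\begin{equation}\label{eq:MA}
\det\bigl(\nabla\Qpm(x)\bigr)=\frac{\mathrm u_d(x)}{\mathrm p(\Qpm(x))}\qquad\forall\,x\in B_1\setminus\{0\}.
\end{equation}
\item[(b)] If $\mathrm p$ is locally analytic, then $\Qpm$ is locally analytic in $B_1\setminus\{0\}$.
\item[(c)] If $d=2$, then $K=\{\Qpm(0)\}$ and $\Qpm$ is a homeomorphism from $B_1$ onto $\R^2$.
\end{itemize}
\end{Theor}

The main point is Lemma \ref{key} below. At a corner of a convex potential we consider a sublevel set $T$ of the potential and a sublevel set $S$ of its Legendre transform, cut by a half-space to avoid the singularity of $\mathrm u_d$. Convexity shows that $\frac12S$ is transported into $T$, and that $N$ disjoint translates of $\frac18T$ are transported into $S$, with $N$ as large as we like. Conservation of mass then gives $N|T|\lesssim|S|\lesssim|T|$, which is absurd. Since only translates and dilates are compared, the shapes of $S$ and $T$ never need to be known.

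\begin{rmk}
The first assertion of the theorem and part (c) use only the textbook facts on convex functions listed at the start of Section \ref{sec:proof}. Parts (a) and (b) are then deduced, as in \cite{Fig18}, from the classical interior estimates for strictly convex solutions of the Monge-Amp\`ere equation. We have nothing new to add at that stage.
\end{rmk}

\begin{rmk}
Several ingredients have antecedents. Lemma \ref{key} is a substitute for the localization theorem of \cite{Caf90a}. Reaching a contradiction by counting disjoint sets of comparable mass is an idea of Jhaveri and Savin \cite{JS}, also used in \cite{FJ}; there it is carried out in John's normalization and for doubling measures, a class that does not contain $\mathrm U_d$ when $d\geq3$ \cite{BG}. Inequality \eqref{eq:double} is a standard way of comparing sections, see for instance \cite[Section 2]{CT}. Step 1 below is a variant of the cone argument of \cite{FKM}, which appears in \cite{Fig18} and \cite{BGH}. Finally, the threshold $d/2$ is the same as in Caffarelli's bound \cite{Caf93} on the contact sets of solutions of $\det D^2w\geq1$. That result does not apply to $K$, where the right-hand side of the equation vanishes.
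\end{rmk}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We begin with some notation. Let
$$
\psi(y):=\sup_{x\in B_1}\bigl\{\langle x,y\rangle-\varphi(x)\bigr\},\qquad y\in\R^d.
$$
This is a finite, convex, $1$-Lipschitz function. Its Legendre transform agrees with $\varphi$ in $B_1$, and we use it to extend $\varphi$ to $\R^d$. Thus $\varphi$ and $\psi$ are lower semicontinuous and conjugate to each other. To treat them at the same time, we let
$$
(f,\mu;\,g,\nu)\quad\text{denote either}\quad(\varphi,\mathrm U_d;\,\psi,\mathrm P)\quad\text{or}\quad(\psi,\mathrm P;\,\varphi,\mathrm U_d).
$$
We shall use the following facts about subdifferentials \cite[Theorems 23.4, 23.5, 25.1, and 25.5]{Roc}.
\begin{itemize}
\item[(C1)] $y\in\partial f(x)\iff x\in\partial g(y)\iff f(x)+g(y)=\langle x,y\rangle$. Any two such pairs satisfy the monotonicity inequality $\langle x_1-x_2,y_1-y_2\rangle\geq0$.
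\item[(C2)] The closed convex set $\partial g(y)$ is nonempty and bounded if and only if $g$ is finite near $y$. In this case $g$ is continuous at $y$ and, for each $n\in\R^d$,
$$
g(y+sn)=g(y)+s\max_{x\in\partial g(y)}\langle x,n\rangle+o(s)\qquad\text{as }s\downarrow0.
$$
\item[(C3)] If $\partial g(y)$ is a single point for all $y$ in an open set, then $g$ is of class $C^1$ in that set.
\end{itemize}
Combining (C1) with the subgradient inequality $f(2x)\geq f(x)+\langle x,y\rangle$, we get
\begin{equation}\label{eq:double}
y\in\partial f(x)\quad\Longrightarrow\quad g(y)\leq f(2x)-2f(x).
\end{equation}
Also, the measure $({\rm Id},\nabla\varphi)_\#\mathrm U_d$ has marginals $\mathrm U_d$ and $\mathrm P$ and is concentrated on the graph of $\partial\varphi$. Hence, for Borel sets $A,A'\subset\R^d$,
\begin{equation}\label{eq:mass}
\partial f(A):=\bigcup_{x\in A}\partial f(x)\subset A'\quad\Longrightarrow\quad\mu(A)\leq\nu(A').
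\end{equation}
Of course, \eqref{eq:double} and \eqref{eq:mass} remain true when $(f,\mu)$ and $(g,\nu)$ are exchanged.

We call a measure {\it nondegenerate} at a point if, in a neighborhood of that point, its density lies between two positive constants. So $\mathrm P$ is nondegenerate everywhere, and $\mathrm U_d$ is nondegenerate on $B_1\setminus\{0\}$.

\begin{lem}\label{key}
Let $\Sigma=\partial g(y_0)$ be nonempty and compact. Assume that, for every $x\in\Sigma\setminus\{0\}$, the measure $\mu$ is nondegenerate at $x$, and $\partial f(x)$ is a compact set on which $\nu$ is nondegenerate. Then $\Sigma$ is a single point.
\end{lem}

\begin{proof}
Suppose not. Let $a$ be a point of $\Sigma$ of largest norm and, using the convexity of $\Sigma$, pick $b\in\Sigma\setminus\{a,-a\}$. Then $|\langle a,b\rangle|<|a|^2$, so both $x_0:=\frac{a+b}2$ and $e:=\frac{a-b}2$ have positive scalar product with $a$. Setting $n:=a/\langle e,a\rangle$, we have
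$$
\max_{x\in\Sigma}\langle x-x_0,n\rangle=\langle e,n\rangle=1,\qquad
0\notin\Sigma_+:=\{x\in\Sigma:\langle x-x_0,n\rangle\geq0\}\ni x_0.
$$
By hypothesis and compactness, there is a constant $C$ such that the density of $\mu$ lies in $[1/C,C]$ in a neighborhood of $\Sigma_+$, and the density of $\nu$ lies in $[1/C,C]$ in a neighborhood of $\partial f(x_0)$.

The origin plays no further role. We replace $f$ and $g$ by the conjugate functions
$$
f(x_0+\cdot)-f(x_0)-\langle\cdot,y_0\rangle\qquad\text{and}\qquad g(y_0+\cdot)-g(y_0)-\langle x_0,\cdot\rangle,
$$
and translate the measures and sets accordingly; this preserves \eqref{eq:double} and \eqref{eq:mass}. Now $x_0=y_0=0$, the functions $f$ and $g$ are nonnegative and vanish at $0$, and (C1) gives $\{f=0\}=\Sigma$ and $\{g=0\}=\partial f(0)$. Since $\pm e\in\Sigma=\partial g(0)$, and by (C2),
\begin{equation}\label{eq:corner}
g(y)\geq|\langle e,y\rangle|\quad\forall\,y\in\R^d,\qquad\qquad g(sn)=s+o(s)\quad\text{as }s\downarrow0.
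\end{equation}

Fix an integer $N>16^dC^4$, and for $h>0$ define
$$
S:=\{x:f(x)\leq h,\ \langle x,n\rangle\geq0\},\qquad T:=\{y:g(y)\leq h\},\qquad T_j:=\tfrac18T+jhn\quad(1\leq j\leq N).
$$
The sets $S$ and $T$ are closed, convex, and contain $0$. As $h\downarrow0$ they decrease to the compact sets $\Sigma_+$ and $\partial f(0)$, so they are eventually contained in any given neighborhoods of these sets.\footnote{Let closed convex sets $A_h$ decrease to a nonempty compact set $A$, and let $\delta>0$. For small $h$, the set $A_h$ misses the compact set $\{{\rm dist}(\cdot,A)=\delta\}$. Being connected and containing $A$, it lies in $\{{\rm dist}(\cdot,A)<\delta\}$.}
Also, $T_j$ lies within distance $Nh|n|$ of $T$. Hence, for small $h$, the density bounds hold for $\mu$ on $S\supset\frac12S$, and for $\nu$ on $T$ and on every $T_j$. Moreover $0<|T|<\infty$, because $T$ is bounded and $g$ is continuous at $0$.

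We claim that, for $h$ small,
\begin{equation}\label{eq:claim}
\partial f(\tfrac12S)\subset T,\qquad\text{the sets $T_j$ are pairwise disjoint},\qquad\partial g(T_j)\subset S.
\end{equation}
The first inclusion is immediate from \eqref{eq:double} and $f\geq0$. For the other two assertions, write a point of $T_j$ as $y=z+tn$, with $z\in\frac18T$ and $t=jh$. By convexity, $g(z)\leq h/8$ and $g(4z)\leq h/2$. Thus \eqref{eq:corner} gives
$$
|\langle e,y\rangle-t|=|\langle e,z\rangle|\leq h/8,
$$
which shows that the $T_j$ are disjoint. Again by \eqref{eq:corner} and convexity,
$$
g(y)\geq t-\tfrac h8,\qquad g(2y)\leq\tfrac12g(4z)+\tfrac12g(4tn)\leq\tfrac h4+2t+o(h),
$$
where $o(h)$ is uniform in $z$ and in $j\leq N$. So, if $x\in\partial g(y)$, then \eqref{eq:double} and the subgradient inequality yield
$$
f(x)\leq g(2y)-2g(y)\leq\tfrac h2+o(h)\leq h,\qquad t\langle x,n\rangle\geq g(y)-g(z)\geq t-\tfrac h4>0.
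$$
This means that $x\in S$, and \eqref{eq:claim} is proved.

From \eqref{eq:claim}, \eqref{eq:mass}, and the density bounds we obtain
$$
N8^{-d}|T|\leq C\,\nu\Bigl(\bigcup_jT_j\Bigr)\leq C\mu(S)\leq2^dC^2\bigl|\tfrac12S\bigr|\leq2^dC^3\mu\bigl(\tfrac12S\bigr)\leq2^dC^3\nu(T)\leq2^dC^4|T|,
$$
contradicting the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Below, $c$ and $C$ denote positive constants independent of $\varepsilon$.

\smallskip

{\it Step 1: $\partial\psi(\R^d)\subset B_1$.}
Since $\psi$ is $1$-Lipschitz, its subgradients lie in $\overline{B_1}$. Suppose that $e\in\partial\psi(y_0)$ with $|e|=1$. Let $|w|<\varepsilon$ and $x\in\partial\psi(y_0+e+w)$. By monotonicity $\langle x-e,e+w\rangle\geq0$, and since $|x|\leq1$ we get
$$
\tfrac12|x-e|^2\leq1-\langle x,e\rangle\leq\varepsilon|x-e|.
$$
Therefore $\partial\psi$ sends the ball $B_\varepsilon(y_0+e)$ into
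$$
D_\varepsilon:=\{x:|x-e|\leq2\varepsilon,\ 0\leq1-\langle x,e\rangle\leq2\varepsilon^2\}.
$$
As $\mathrm u_d$ is bounded near $e$, \eqref{eq:mass} gives $c\,\varepsilon^d\leq\mathrm P(B_\varepsilon(y_0+e))\leq\mathrm U_d(D_\varepsilon)\leq C\varepsilon^{d+1}$ for small $\varepsilon$, which is impossible.

\smallskip

{\it Step 2: the homeomorphism.}
By (C2), the sets $\partial\psi(y)$ for $y\in\R^d$ and $\partial\varphi(x)$ for $x\in B_1$ are nonempty, compact, and convex. In particular this holds for $K=\partial\varphi(0)$.

We first apply Lemma \ref{key} with $g=\psi$ and any $y_0\in\R^d$. Its hypotheses hold because, by Step 1, each nonzero $x\in\partial\psi(y_0)$ lies in $B_1\setminus\{0\}$, so that $\mathrm U_d$ is nondegenerate at $x$ and $\partial\varphi(x)$ is compact. By (C3), $\psi\in C^1(\R^d)$, and $\Fpm=\nabla\psi:\R^d\to B_1$ is continuous.

We then apply Lemma \ref{key} with $g=\varphi$, at a point $x\in B_1\setminus\{0\}$. Its hypotheses hold because, for each $y\in\partial\varphi(x)$, we now know that $\partial\psi(y)=\{x\}$, and $\mathrm U_d$ is nondegenerate at $x$. Hence $\varphi\in C^1(B_1\setminus\{0\})$.

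Finally, by (C1), we have $K=\{\Fpm=0\}$ and, for $x\in B_1\setminus\{0\}$, the equations $y=\Qpm(x)$ and $x=\Fpm(y)$ are equivalent. Thus $\Qpm:B_1\setminus\{0\}\to\R^d\setminus K$ is a continuous bijection with continuous inverse $\Fpm$.

\smallskip

{\it Step 3: $\dim K<d/2$.}
Let $m:=\dim K$. We may assume $m\geq1$, and we write points as $y=(y',y'')\in\R^m\times\R^{d-m}$. The hypotheses are preserved by translating and dilating the variable $y$, and by rotating $x$ and $y$ together. So we may also assume that $K\supset\{|y'|\leq2,\ y''=0\}$. Set
$$
E_\varepsilon:=\{|y'|\leq1,\ |y''|\leq\varepsilon\},\qquad r_\varepsilon:=\max_{E_\varepsilon}|\Fpm|.
$$
Since $\Fpm$ is continuous and vanishes on $K$, we have $r_\varepsilon\to0$ as $\varepsilon\to0$.

Let $y\in E_\varepsilon$ and $x=\Fpm(y)$. For every $w\in\R^m$ with $|w|\leq1$, the point $(y'+w,0)$ belongs to $K$, so monotonicity gives $\langle x',w\rangle\leq\langle x'',y''\rangle$. Maximizing in $w$, we find $|x'|\leq\varepsilon|x|$. Hence $\Fpm(E_\varepsilon)$ is contained in the truncated cone
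$$
\{r\theta:\ 0\leq r\leq r_\varepsilon,\ \theta\in\mathbb S^{d-1},\ |\theta'|\leq\varepsilon\}.
$$
Under $\mathrm U_d$ the variables $r$ and $\theta$ are independent and uniform, and the band $\{|\theta'|\leq\varepsilon\}\subset\mathbb S^{d-1}$ has area at most $C\varepsilon^m$. By \eqref{eq:mass},
$$
c\,\varepsilon^{d-m}\leq\mathrm P(E_\varepsilon)\leq C\,r_\varepsilon\,\varepsilon^m\qquad\forall\,\varepsilon\in(0,1).
$$
As $r_\varepsilon\to0$, this forces $d-m>m$.

\medskip

It remains to prove (a), (b), and (c). For the first two we recall the classical interior theory. Let $w$ be a strictly convex function on a ball $B$ such that $|\partial w(A)|=\int_A\rho$ for all Borel sets $A\subset B$, where $\rho$ lies between two positive constants. Then:
\begin{itemize}
\item[(R1)] $w\in C^{1,\beta}_{\rm loc}(B)$ for some $\beta\in(0,1)$ (see \cite{Caf91} or \cite[Corollary 4.21]{FigBook});
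\item[(R2)] if $\rho\in C^{j,\gamma}_{\rm loc}(B)$, with $j\geq0$ and $\gamma\in(0,1)$, then $w\in C^{j+2,\gamma}_{\rm loc}(B)$ (see \cite{Caf90b} for $j=0$; the case $j\geq1$ follows from Schauder's estimates).
\end{itemize}

\smallskip

$\bullet$ {\it Proof of (a).}
Fix a ball $B\subset\subset B_1\setminus\{0\}$. By Step 2, $\Qpm=\nabla\varphi$ is injective, so $\varphi$ is strictly convex in $B$. Injectivity and $(\Qpm)_\#\mathrm U_d=\mathrm P$ also give
\begin{equation}\label{eq:Alex}
|\Qpm(A)|=\int_{\Qpm(A)}\frac{d\mathrm P}{\mathrm p}=\int_A\rho\,dx\qquad\text{for all Borel sets $A\subset B$,}\qquad\rho:=\frac{\mathrm u_d}{\mathrm p\circ\Qpm}.
\end{equation}
The function $\rho$ is continuous and positive on $\overline B$. By (R1) it is locally H\"older continuous in $B$, so $\varphi\in C^2(B)$ by (R2). Then $\Qpm$ is locally Lipschitz, so $\rho\in C^{0,\alpha}_{\rm loc}(B)$ and $\varphi\in C^{2,\alpha}_{\rm loc}(B)$. Next, if $\varphi\in C^{j+1,\alpha}_{\rm loc}(B)$ for some $1\leq j\leq k$, then $\rho\in C^{j,\alpha}_{\rm loc}(B)$, and (R2) gives $\varphi\in C^{j+2,\alpha}_{\rm loc}(B)$. By induction, $\Qpm\in C^{k+1,\alpha}_{\rm loc}(B)$.

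By the change of variables formula, \eqref{eq:Alex} now says that the continuous functions $\det\nabla\Qpm$ and $\rho$ coincide, which is \eqref{eq:MA}. Since $\rho>0$, the inverse function theorem shows that $\Fpm$ is also of class $C^{k+1,\alpha}_{\rm loc}$ in $\R^d\setminus K$.

\smallskip

$\bullet$ {\it Proof of (b).}
By (a), in $B_1\setminus\{0\}$ the function $\varphi$ is a $C^\infty$ solution of $\mathrm p(\nabla\varphi)\det D^2\varphi=\mathrm u_d$, and $D^2\varphi$ is positive definite. This equation is analytic in $(x,\nabla\varphi,D^2\varphi)$ and elliptic along $\varphi$. Smooth solutions of such equations are analytic \cite{Mor}.

\smallskip

$\bullet$ {\it Proof of (c).}
If $d=2$, Step 3 shows that $K=\partial\varphi(0)$ is a single point. Hence $\varphi\in C^1(B_1)$ by (C3), and $K=\{\Qpm(0)\}$. By (C1), the continuous maps $\Qpm:B_1\to\R^2$ and $\Fpm:\R^2\to B_1$ are inverse to each other.
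\end{proof}

\end{document}
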